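\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand*{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Complete Ricci solitons via a damping estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ricci solitons, cohomogeneity one}
\subjclass[2020]{53C25, 53E20}

\begin{document}

\begin{abstract}
A short proof is given of Wink's theorem on complete steady and expanding Ricci solitons on line bundles over products of Fano K\"ahler Einstein manifolds. It needs neither a growth estimate for the soliton potential nor a comparison of the factors of the base, and it yields an explicit range of initial conditions. The same argument covers the L\"u-Page-Pope and the two summands examples. The growth estimate is proved separately, without assumptions on the isotropy representation or the shape operator.
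\end{abstract}

\maketitle

\section*{Introduction}

A gradient Ricci soliton $(M,g,u)$ consists of a Riemannian manifold and a function $u$, the soliton potential, such that
\begin{equation*}
\Ric + \Hess u + \frac{\varepsilon}{2} g = 0
\end{equation*}
for a constant $\varepsilon$. Only {\em steady} solitons, $\varepsilon=0$, and {\em expanding} solitons, $\varepsilon>0$, are considered here. {\em Non-trivial} means that $\Hess u$ does not vanish identically.

K\"ahler examples on complex line bundles go back to Cao \cite{Cao} and Feldman-Ilmanen-Knopf \cite{FIK}, and to Dancer-Wang \cite{DW} when the base is a product. Non-K\"ahler examples over a single K\"ahler Einstein manifold are due to Appleton \cite{Appleton}, Stolarski \cite{Stolarski} and Wink \cite{WinkHopf}. Appleton's existence theorem has since been extended by Chi \cite{Chi} to squashed metrics on $\mathbb{C}P^{2k+1}$, and it is the starting point for the uniqueness theorem of Deng-Wang \cite{DengWang}. For an arbitrary number of factors, existence is the main theorem of Wink's paper \cite{Wink}. The purpose of this note is to give a simpler proof of it.

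\begin{maintheorem}[Wink]
Let $B_1, \ldots, B_m$, $m \geq 1$, be Fano K\"ahler Einstein manifolds and let $E \to B_1 \times \ldots \times B_m$ be a complex line bundle with Euler class $\sum_i q_i c_1(B_i)$, where $q_i \in \mathbb{Q}$. Then $E$ carries an $m$-parameter family of steady and an $(m+1)$-parameter family of expanding gradient Ricci solitons, all complete and non-trivial.
\label{ThmA}
\end{maintheorem}

The other two existence theorems of \cite{Wink} are obtained at the same time. The first concerns the manifolds on which L\"u-Page-Pope \cite{LPP} studied the Einstein equations. In the second, the collapsing fibre is a $2$-sphere.

\begin{maintheorem}[Wink]
If $E$ is as in Theorem \ref{ThmA} with $m=1$, then for each $k>1$ the manifold $E \times S^k$ carries continuous families of steady and of expanding gradient Ricci solitons, all complete and non-trivial.
\label{ThmB}
\end{maintheorem}

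\begin{maintheorem}[Wink]
For each $k \geq 1$, the vector bundle with group diagram
\begin{equation*}
U(1) \times Sp(k) \subset Sp(1) \times Sp(k) \subset Sp(k+1)
\end{equation*}
carries a $1$-parameter family of steady and a $2$-parameter family of expanding gradient Ricci solitons, all complete, non-trivial and pairwise non-homothetic.
\label{ThmC}
\end{maintheorem}

In each case one solves an ODE in the distance $t$ from the zero section. The difficulty is to bound the ratios $\omega_i=f_0/f_i$ of the radius $f_0$ of the fibre spheres to the scales $f_i$ of the factors of the base. Following Appleton, the proof in \cite{Wink} first shows that $-\dot{u}$ becomes large after a short time if $\ddot{u}(0)$ is very negative. For Theorem \ref{ThmA} this growth estimate is then used twice: to bound the $\omega_i$ while the quotients $f_i/f_j$ are bounded, and to bound the $f_i/f_j$ while the $\omega_i$ are bounded \cite[Lemmas 2.12--2.14]{Wink}.

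Two observations remove these steps. Firstly, $\log \omega_i$ moves like a damped particle with damping coefficient $\xi=-\dot{u}+\tr(L)$, where $L$ is the shape operator of the level sets of $t$. Although $-\dot{u}$ starts at zero, the conservation law shows directly that $\xi$ is large {\em from the start}. Hence no growth estimate is needed. Secondly, if all $\omega_j$ are kept below the {\em same} constant $\beta$, then the force on any ratio that comes close to $\beta$ points downwards, however small the other ratios are. Hence the quotients $f_i/f_j$ play no role.

What remains is the one-page argument of section \ref{SectionProof}. Its constants are explicit. In Theorem \ref{ThmA}, if all Einstein constants are $1$ and $d_i = \dim_{\R} B_i$, the solution is complete as soon as
\begin{equation}
\sqrt{-2\ddot{u}(0)} \cdot \min_{1 \leq i \leq m} f_i(0) \ \geq \ 1+4 \Big( \sum_{i=1}^m d_i q_i^2 \Big)^{1/2}.
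\label{Explicit}
\end{equation}
This condition is uniform in $\varepsilon \geq 0$ and in the quotients $f_i(0)/f_j(0)$.

The growth estimate \cite[Theorem 1.4]{Wink} is of interest in itself. It is recovered in theorem \ref{Growth} from an inequality that holds on every steady or expanding cohomogeneity one gradient soliton with a singular orbit and $\ddot{u}(0)<0$. The asymptotic geometry of the solitons, which \cite{Wink} also studies, is not part of these theorems and is not discussed.

\vspace{2mm}

\textit{Structure of the paper.} Section \ref{SectionDamping} sets up the equations and proves the completeness criterion, theorem \ref{Criterion}, and independently of it the growth estimate. Section \ref{SectionApplications} checks the criterion for Theorems \ref{ThmA}--\ref{ThmC}. No result of \cite{Wink} is used.

\section{Damping in the Ricci soliton equations}
\label{SectionDamping}

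\subsection{Preliminaries}
\label{SectionPreliminaries}

Everything in this subsection is standard. Proofs of the lemma and the proposition are included to keep the note self-contained.

Consider a metric $dt^2+g_t$ on $(0,T) \times P^n$ and a function $u=u(t)$. Let $r$ be the Ricci endomorphism of $g_t$ and define the shape operator $L$ by $\dot{g}_t=2g_tL$. Suppose that $\tr(L)$ depends only on $t$ and put
\begin{equation*}
\xi = -\dot{u}+\tr(L).
\end{equation*}
By the Gauss, Codazzi and Riccati equations, cf.\ \cite{DW}, the soliton equation is equivalent to $\operatorname{div} L=0$ together with
\begin{align}
\dot{L}+\xi L &= r+\frac{\varepsilon}{2} \mathbb{I}, \label{Tangential} \\
\dot{\xi} &= \frac{\varepsilon}{2}-\tr(L^2). \label{Normal}
\end{align}
Hamilton's identity, that $\Delta u - |\nabla u|^2 - \varepsilon u$ is a constant $C$ on any gradient soliton, reads
\begin{equation}
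\ddot{u}+\xi \dot{u} = C+\varepsilon u. \label{Potential}
\end{equation}
Subtracting it from the trace of \eqref{Tangential} and using \eqref{Normal} gives the conservation law
\begin{equation}
\xi^2 = -C-\varepsilon u+\tr(r)+\tr(L^2)+(n-1)\frac{\varepsilon}{2}. \label{Conservation}
\end{equation}
Throughout, the soliton closes up smoothly at $t=0$, where a sphere of dimension $d_0$ collapses, $1 \leq d_0 \leq n$. Then $\tr(L)=d_0/t+O(1)$, and after adding a constant to $u$ one has
\begin{equation}
u(0)=\dot{u}(0)=0, \qquad (d_0+1)\ddot{u}(0)=C. \label{InitialU}
\end{equation}
Fix an integrating factor $V>0$ with $\dot{V}=\xi V$ and note that $V \to 0$ as $t \to 0$.

\begin{lemma}[cf.\ \cite{BDW}, \cite{BDGW}, \cite{Wink}]
If $\varepsilon \geq 0$ and $C<0$, then $u$, $\dot{u}$ and $\ddot{u}$ are negative on $(0,T)$.
\label{Signs}
\end{lemma}
\begin{proof}
Differentiating \eqref{Potential} and using \eqref{Normal} gives $\frac{d}{dt}(V\ddot{u})=V \left( \frac{\varepsilon}{2}+\tr(L^2) \right) \dot{u}$. Initially $\ddot{u}<0$. While this holds, $\dot{u}<0$, so $V \ddot{u}$ is non-increasing and cannot return to zero.
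\end{proof}

The examples have the following form. Let $(B_i^{d_i},h_i)$, $i=1,\ldots,m$, be compact connected manifolds with $\Ric(h_i)=p_ih_i$, $p_i>0$. Let $E$ be a Euclidean vector bundle of rank $d_0+1$ with a metric connection over $B=B_1 \times \ldots \times B_m$. On its unit sphere bundle $P$ consider
\begin{equation*}
g_t=f_0(t)^2h_0+\sum_{i=1}^m f_i(t)^2h_i,
\end{equation*}
where $h_0$ is the unit round metric on the fibres and the $h_i$ are lifted horizontally. On the $j$-th summand $L$ is multiplication by $L_j=\dot{f}_j/f_j$. The fibres are totally geodesic and the base is a Riemannian product, so the projections onto the summands are divergence free and $\operatorname{div} L=0$. It is assumed that $r$ is also scalar on each summand, with eigenvalues
\begin{equation}
r_0=\frac{d_0-1}{f_0^2}+\sum_{i=1}^m a_i \frac{f_0^2}{f_i^4}, \qquad r_i=\frac{p_i}{f_i^2}-b_i\frac{f_0^2}{f_i^4},
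\label{Ricci}
\end{equation}
for constants $b_i \geq 0$ and $a_i=\frac{d_ib_i}{2d_0}$. The index $i$ always runs from $1$ to $m$.

\begin{proposition}
For any $\varepsilon, C \in \R$ and any prescribed values $f_i(0)>0$ there is a solution of \eqref{Tangential}--\eqref{InitialU} with $f_0(0)=0$, $\dot{f}_0(0)=1$ and $\dot{f}_i(0)=0$. It depends continuously on these data and defines a smooth gradient Ricci soliton near the zero section of $E$.
\label{Local}
\end{proposition}
\begin{proof}
The following classical result on regular singular points is used, see \cite[Theorem 4.7]{FH}. Suppose that $\Phi$ is smooth near $(0,y_0)$, that $\Phi(0,y_0)=0$ and that no positive integer is an eigenvalue of $\partial_y \Phi(0,y_0)$. Then $t\dot{y}=\Phi(t,y)$, $y(0)=y_0$ has a unique smooth solution for small $t \geq 0$, which depends continuously on $y_0$ subject to these conditions.

Put $\phi=f_0/t$ and $y=(\phi,\dot{f}_0,f_i,\dot{f}_i,u,\dot{u},C,\varepsilon)$, with $\phi(0)=1$. Up to terms of the form $t \cdot (\text{smooth function of } t,y)$, equations \eqref{Tangential} and \eqref{Potential} become
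\begin{equation*}
t\dot{\phi}=\dot{f}_0-\phi, \qquad t\ddot{f}_0=(d_0-1)\frac{1-\dot{f}_0^2}{\phi}, \qquad t\ddot{f}_i=-d_0\frac{\dot{f}_0\dot{f}_i}{\phi}, \qquad t\ddot{u}=-d_0\frac{\dot{f}_0\dot{u}}{\phi},
\end{equation*}
and the remaining components of $t\dot{y}$ vanish. The eigenvalues are $-1$, $-2(d_0-1)$, $-d_0$ and $0$, so the result applies. The eigenvalue condition also determines the Taylor series uniquely. By the symmetry $(f_0,f_i,u)(t) \mapsto (-f_0,f_i,u)(-t)$, the series of $f_0$ is therefore odd and those of $f_i$ and $u$ are even. Hence the metric and $u$ are smooth across the zero section.

It remains to check that $N=\dot{\xi}+\tr(L^2)-\frac{\varepsilon}{2}$ vanishes. By \eqref{Tangential} and \eqref{Potential}, $N$ is the right hand side of \eqref{Conservation} minus $\xi^2$. Since \eqref{Ricci} gives $\frac{d}{dt}\tr(r)=-2\tr(rL)$,
\begin{equation*}
\dot{N}=-\varepsilon \dot{u}-2\xi\tr(L^2)+\varepsilon \tr(L)-2\xi\dot{\xi}=-2\xi N.
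\end{equation*}
Thus $V^2N$ is constant. By parity $\dot{\xi}=-d_0/t^2+O(1)$ and $\tr(L^2)=d_0/t^2+O(1)$. So $N$ is bounded near $t=0$ and the constant is zero.
\end{proof}

\subsection{A completeness criterion}

Extend the solution of proposition \ref{Local} to its maximal interval $[0,T)$ and write
\begin{equation*}
\omega_i=\frac{f_0}{f_i}, \qquad \bar{f}=\min_i f_i(0), \qquad A=\sum_i a_i.
\end{equation*}

\begin{theorem}
Suppose that there are constants $0<\alpha<\beta$ with
\begin{equation}
d_0-1+A\beta^4 \leq (p_i-b_i\beta^2)\alpha^2 \quad \text{for all } i.
\label{Window}
\end{equation}
If $\varepsilon \geq 0$, $C<0$ and
\begin{equation}
\bar{f} \sqrt{-C} > K := \frac{\alpha^{-1}+\beta\sqrt{A}}{\log(\beta/\alpha)},
\label{Threshold}
\end{equation}
then $T=\infty$, and $\omega_i<\beta$ and $L>0$ for all $t>0$. The solution is a complete non-trivial gradient Ricci soliton on $E$.
\label{Criterion}
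\end{theorem}

For a given $\beta$, a suitable $\alpha$ exists precisely if $r_0<r_i$ for all $i$ when $\omega_1=\ldots=\omega_m=\beta$. So \eqref{Window} asks that for one such metric on $P$ the vertical Ricci curvature is smaller than the horizontal ones. The theorem is proved in section \ref{SectionProof}.

\begin{corollary}
If \eqref{Window} holds for some $0<\alpha<\beta$, then $E$ carries a continuous $m$-parameter family of steady and a continuous $(m+1)$-parameter family of expanding gradient Ricci solitons, all complete, non-trivial and pairwise non-homothetic.
\label{Families}
\end{corollary}
\begin{proof}
Take $C=-1$ and either $\varepsilon=0$ or any $\varepsilon>0$. Let the $f_i(0)$ range over the non-empty open subset of $\R^m$ on which $f_i(0)>K$ and $p_1/f_1(0)^2<\ldots<p_m/f_m(0)^2$. It only remains to distinguish the metrics.

The zero section $B$ is totally geodesic, being the fixed point set of $x \mapsto -x$. It contains every closed totally geodesic submanifold of positive dimension, because $L>0$ prevents $t$ from having a positive maximum on such a submanifold. So a homothety between two of the metrics preserves $B$. Along $B$, the Ricci curvature is $-\frac{\varepsilon}{2}$ in tangential and $\frac{1}{d_0+1}-\frac{\varepsilon}{2}$ in normal directions. Hence the homothety is an isometry and the values of $\varepsilon$ agree. Finally, the intrinsic Ricci eigenvalues $p_i/f_i(0)^2$ of $B$ determine the $f_i(0)$.
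\end{proof}

\subsection{Proof of theorem \ref{Criterion}}
\label{SectionProof}

Since $\omega_i(0)=0$, there is a maximal $t_1 \in (0,T]$ such that all $\omega_i<\beta$ on $[0,t_1)$. Steps 1 and 2 take place on $(0,t_1)$.

\vspace{2mm}

\textit{Step 1: The damping is large.} By \eqref{Window} one has $b_i\beta^2 \leq p_i$, so $r_i=(p_i-b_i\omega_i^2)/f_i^2>0$. Clearly $r_0 \geq 0$. Equation \eqref{Tangential} says that $\frac{d}{dt}(VL_j)=V(r_j+\frac{\varepsilon}{2})$. As $L_0>0$ for small $t$ and $VL_i \to 0$ as $t \to 0$, it follows that $L>0$. In particular $f_i \geq \bar{f}$. By lemma \ref{Signs}, $\xi \geq \tr(L)>0$ and every term on the right hand side of \eqref{Conservation} is nonnegative. Therefore
\begin{equation}
\xi \geq d_0L_0 \quad \text{and} \quad \xi \geq \sqrt{-C}.
\label{Damping}
\end{equation}

\textit{Step 2: The speed is bounded.} Fix $i$ and write $\omega=\omega_i$ and $v=\dot{\omega}/\omega=L_0-L_i$. By \eqref{Tangential},
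\begin{equation}
\dot{v}+\xi v=r_0-r_i.
\label{Particle}
\end{equation}
Put $\mu=\beta\sqrt{A}/\bar{f}$ and $z=\dot{\omega}-\mu\omega$. Wherever $z>1/\bar{f}$, one has $v>1/(\bar{f}\omega) \geq 1/f_0$. Since $\xi \geq d_0v$, at such a point
\begin{equation*}
\frac{\ddot{\omega}}{\omega}=r_0-r_i-(\xi-v)v \leq r_0-\frac{d_0-1}{f_0^2}=\sum_{j=1}^m a_j\frac{\omega_j^2}{f_j^2} \leq \mu^2,
\end{equation*}
and so $\dot{z} \leq -\mu z \leq 0$. As $z(0)=1/f_i(0) \leq 1/\bar{f}$, the function $z$ never exceeds $1/\bar{f}$. That is,
\begin{equation}
\bar{f} v \leq \omega^{-1}+\beta\sqrt{A}.
\label{Speed}
\end{equation}

\textit{Step 3: No ratio crosses $[\alpha,\beta]$.} Suppose that $t_1<T$. Then some $\omega=\omega_i$ satisfies $\omega(t_1)=\beta$ and $v(t_1) \geq 0$. Let $t_0 \in (0,t_1)$ be the last time before $t_1$ at which $\omega=\alpha$. On $[t_0,t_1]$, \eqref{Ricci} and \eqref{Window} give
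\begin{equation*}
f_0^2r_0 \leq d_0-1+A\beta^4 \leq (p_i-b_i\beta^2)\alpha^2 \leq f_0^2r_i.
\end{equation*}
By \eqref{Particle}, $Vv$ is non-increasing on this interval, so $v \geq 0$ there. Hence $\dot{v} \leq -\xi v \leq -\sqrt{-C}\,v$ by \eqref{Damping}. Integrating and using \eqref{Speed} at $t_0$ yields
\begin{equation*}
\sqrt{-C}\,\log\frac{\beta}{\alpha} \leq v(t_0)-v(t_1) \leq \frac{\alpha^{-1}+\beta\sqrt{A}}{\bar{f}},
\end{equation*}
contrary to \eqref{Threshold}. Thus $t_1=T$.

\vspace{2mm}

\textit{Step 4: Completeness.} Suppose that $T<\infty$. By \eqref{Normal}, $\dot{\xi} \leq \frac{\varepsilon}{2}$, so $\xi$ is bounded on $[T/2,T)$. All terms of $\xi=-\dot{u}+\sum_{j=0}^m d_jL_j$ are positive. Hence $\dot{u}$ and the $L_j$ are bounded there, and so are $u$ and the $\log f_j$. The solution then extends past $T$, a contradiction. Thus $T=\infty$. The metric is complete because the distance $t$ from the compact zero section is a proper function on $E$. The soliton is non-trivial because $\ddot{u}<0$. \hfill $\Box$

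\begin{remark}
The idea of stopping $\omega$ by making $-C$ large is taken from Appleton \cite[Section 5]{Appleton}. A speed bound followed by a crossing argument occurs for two summands in \cite[Lemma 2.3 and Proposition 2.4]{Wink}, and step 4 is a shortened form of \cite[Proposition 1.6]{Wink}. The conservation law has long been used to bound phase space variables \cite{Ivey}, \cite{DWSteady}, \cite{Stolarski}, and on {\em complete} steady solitons $\xi$ is known to decrease to $\sqrt{-C}$ \cite{BDW}. The simplification consists in using \eqref{Damping} as an a priori bound on the damping in \eqref{Particle}, and in treating all factors by the single condition \eqref{Window}.
\end{remark}

\subsection{The growth estimate}

This subsection is not needed for Theorems \ref{ThmA}--\ref{ThmC}. The ansatz \eqref{Ricci} is not assumed, and the soliton may be incomplete.

\begin{theorem}
Let $(M^{n+1},g,u)$ be a steady or expanding gradient Ricci soliton of cohomogeneity one, with invariant potential, a singular orbit at $t=0$ and $C<0$ in \eqref{InitialU}. Then
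\begin{equation*}
\dot{u}(t)^2+\frac{n+1}{t}\,|\dot{u}(t)| \geq -C \quad \text{for all } t \in (0,T).
\end{equation*}
In particular, if $c,\tau>0$ and $\ddot{u}(0)<-c^2-(n+1)c/\tau$, then $-\dot{u} \geq c$ on $[\tau,T)$.
\label{Growth}
\end{theorem}
\begin{proof}
Put $H=\tr(L)$. By \eqref{Normal} and lemma \ref{Signs}, $\dot{H} \leq \frac{\varepsilon}{2}-H^2/n$. Since $2tH-t^2H^2/n \leq n$, it follows that $\frac{d}{dt}(t^2H) \leq n+\frac{\varepsilon}{2}t^2$, and thus $tH \leq n+\frac{\varepsilon}{6}t^2$.

Fix $t$ and let $\lambda>0$ be the minimum of $-\dot{u}(s)/s$ over $s \in [0,t]$, the value at $s=0$ being $-\ddot{u}(0)$. If it is attained at $s=0$, then $-C=(d_0+1)\lambda$. If it is attained at some $s>0$, then $-\dot{u}(s)=\lambda s$, $-\ddot{u}(s) \leq \lambda$ and $u(s) \leq -\lambda s^2/2$. Evaluating \eqref{Potential} at $s$ gives
\begin{equation*}
-C=-\ddot{u}+\dot{u}^2-H\dot{u}+\varepsilon u \leq \lambda+\lambda^2s^2+\lambda \left( n+\frac{\varepsilon}{6}s^2 \right)-\frac{\varepsilon}{2}\lambda s^2.
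\end{equation*}
In both cases $-C \leq \lambda^2t^2+(n+1)\lambda$, and $\lambda \leq |\dot{u}(t)|/t$ proves the inequality. The last claim follows as $\dot{u}<0$ and $-C \geq -\ddot{u}(0)$.
\end{proof}

\begin{remark}
In \cite[Theorem 1.4]{Wink} the conclusion $-\dot{u} \geq c$ on $[\tau,T)$ is obtained under three further assumptions: the isotropy representation is monotypic, $L>0$ for $t \geq t_*$, and the Killing form $\mathcal{B}$ satisfies $-\tr_{g_{t_*}}\mathcal{B}<c_*$, where $0 \leq t_*<\tau$. Theorem \ref{Growth} shows that all three can be dropped, with the threshold $-c^2-(n+1)c/(\tau-t_*)$ for $\ddot{u}(0)$.

The threshold produced in \cite{Wink} involves the dimension only through $(n-1)\varepsilon$. Under the last two assumptions this form can be recovered as well. For $t>t_*$ the metrics $g_t$ increase, so $\tr(r) \leq -\frac{1}{2}\tr_{g_t}\mathcal{B}<c_*/2$ by the scalar curvature formula \cite[7.39]{Besse}, and $\tr(L^2) \leq H^2$. Then \eqref{Potential} and \eqref{Conservation} give the inequality of Appleton and Wink,
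\begin{equation*}
-C \leq -2\ddot{u}+\dot{u}^2+\kappa, \qquad \kappa = \tfrac{1}{2} \left( c_*+(n-1)\varepsilon \right).
\end{equation*}
If $-\dot{u}(\tau)<c$, then $0<-\dot{u}<c$ on $(t_*,\tau)$, and the mean value theorem provides a point of this interval where $-\ddot{u}<c/(\tau-t_*)$. This is impossible if $-\ddot{u}(0) \geq c^2+2c/(\tau-t_*)+\kappa$. In that case $-\dot{u} \geq c$ on $[\tau,T)$ by lemma \ref{Signs}.
\end{remark}

\section{Applications}
\label{SectionApplications}

By corollary \ref{Families}, it suffices in each case to identify the constants in \eqref{Ricci} and to check \eqref{Window}.

\subsection{The two summands case}

For $m=1$, condition \eqref{Window} can be satisfied if and only if
\begin{equation*}
F(x)=d_0-1-p_1x+(a_1+b_1)x^2
\end{equation*}
is negative at some $x=\beta^2>0$. For $b_1>0$ this is the condition that $F$ has positive discriminant, which is the one in \cite[Proposition 2.4]{Wink}.

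\begin{proof}[Proof of Theorem \ref{ThmC}]
The bundle has rank $3$, and its sphere bundle is the twistor fibration $\mathbb{C}P^{2k+1} \to \mathbb{H}P^k$. Give both spaces their symmetric metrics with maximal sectional curvature $1$. The fibration is then a Riemannian submersion whose fibres are totally geodesic unit $2$-spheres and whose horizontal distribution is that of the invariant connection. The Einstein constants of the total space and the base are $k+1$ and $k+2$. The formulae for the canonical variation \cite[9.70]{Besse} therefore give \eqref{Ricci} with $d_0=2$, $d_1=4k$, $p_1=k+2$ and $1+a_1=p_1-b_1=k+1$. Thus $a_1=k$, $b_1=1$ and
\begin{equation*}
F(x)=(1-x)\left(1-(k+1)x\right),
\end{equation*}
which is negative at $x=3/4$ for every $k \geq 1$.
\end{proof}

\subsection{The circle bundle case}

For $d_0=1$ and $\alpha=\beta/2$, condition \eqref{Window} reads
\begin{equation}
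(4A+b_i)\beta^2 \leq p_i \quad \text{for all } i.
\label{Circle}
\end{equation}
This holds for all small $\beta>0$, so corollary \ref{Families} always applies.

\begin{proof}[Proof of Theorem \ref{ThmA}]
Scale the K\"ahler Einstein metrics so that $p_i=1$. The K\"ahler form $\eta_i$ then represents $2\pi c_1(B_i)$, so the circle bundle of $E$ has a connection with curvature $\sum_i q_i\eta_i$. This form is parallel, and O'Neill's formulae \cite[9.36]{Besse} give \eqref{Ricci} with
\begin{equation*}
d_0=1, \qquad a_i=\frac{d_iq_i^2}{4}, \qquad b_i=\frac{q_i^2}{2},
\end{equation*}
as in \cite[Section 4]{DW}. The theorem follows from \eqref{Circle} and corollary \ref{Families}. Note that some or all of the $q_i$ may vanish.
\end{proof}

\begin{remark}
Here $b_i \leq A$ because $d_i \geq 2$. If $A>0$, then $\beta=(5A)^{-1/2}$ satisfies \eqref{Circle} and gives
\begin{equation*}
K=\frac{2\sqrt{5A}+1/\sqrt{5}}{\log 2}<1+8\sqrt{A}.
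\end{equation*}
If $A=0$, then $\beta=3$ gives $K<1$. Since $C=2\ddot{u}(0)$ and $4A=\sum_i d_iq_i^2$, condition \eqref{Explicit} implies \eqref{Threshold}, as claimed in the introduction.
\end{remark}

\begin{proof}[Proof of Theorem \ref{ThmB}]
The manifold $E \times S^k$ is the pullback of $E$ to $B_1 \times S^k$. With the pullback connection, \eqref{Ricci} holds with $p_1$, $a_1$, $b_1$ as above, $p_2=k-1>0$ and $a_2=b_2=0$. By \eqref{Circle} and corollary \ref{Families} there are a $2$-parameter family of steady and a $3$-parameter family of expanding solitons.
\end{proof}

\end{document}
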